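\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\EDNR}{\textsc{EDNR}}
\newcommand{\minmin}{\textsc{Min-Min}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\dmin}{d_{\min}}

\title{An Approximation Scheme for Loss Minimization\\ over Spanning Trees on Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The electrical distribution network reconfiguration problem asks for a spanning tree that carries power from a root to all other vertices with the least energy loss.
For $n\times m$ grids with uniform demand, uniform resistance and the root at a corner, the best known approximation factor is $9/8+o(1)$, proved by Ito, Kakimura, Kamiyama, Kobayashi and Okamoto for the \minmin{} algorithm.
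We lower the factor to $1+O(1/\log(nm))$ and obtain a polynomial-time approximation scheme, for every position of the root.
We also determine the optimal loss asymptotically; on the $n\times n$ grid rooted at a corner it is $n^4\ln n/(2\ln^2 2)+O(n^4)$.
On grids of bounded aspect ratio, the scheme extends to arbitrary demands whose maximum is within a constant factor of their average.
Finally, we show that the asymptotic approximation factor of \minmin{} is exactly $\frac32\ln 2=1.0397\ldots$, so a different algorithm is necessary.
Our lower bound uses an entropy potential, and our algorithm matches it by embedding the stick-breaking sequence of de Bruijn and Erd\H{o}s in the grid.
\end{abstract}

\section{Introduction}

This paper concerns the approximability of the electrical distribution network reconfiguration (\EDNR) problem, which goes back to Merlin and Back~\cite{MB}.
A distribution network contains cycles, but it is operated as a tree, and the operator would like to choose the tree that wastes the least energy.

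Formally, an instance consists of a connected graph $G=(V,E)$, a root $r\in V$, a demand $d_v\ge0$ for each $v\ne r$, and a resistance $r_e\ge 0$ for each $e\in E$.
We put $d_r=0$ and write $d(U)=\sum_{v\in U}d_v$.
For a spanning tree $T$ and an edge $e$ of $T$, let $\mathrm{Des}_T(e)$ be the set of vertices that $e$ separates from $r$.
The goal is to minimize the \emph{loss}
\[
  L(T):=\sum_{e\in E(T)} r_e\, d(\mathrm{Des}_T(e))^2 ,
\]
and $\OPT$ denotes the minimum.
All our results are for unit resistances.
In that case $L(T)=\sum_{v\neq r}\ell(v)^2$, where the \emph{load} $\ell(v)$ is the total demand of the descendants of $v$.
Every vertex counts as a descendant of itself.

\subsection{Related work}

Khodabakhsh et al.~\cite{K+} showed that the \EDNR{} problem is NP-hard.
Gupta, Khodabakhsh, Mortagy and Nikolova~\cite{GKMN} gave the first approximation guarantees.
Among them is the factor $2+o(1)$ of their \minmin{} algorithm, for square grids with uniform demand and resistance that are rooted at a corner.
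Ito, Kakimura, Kamiyama, Kobayashi and Okamoto~\cite{IKKKO} proved that the same algorithm achieves $9/8+o(1)$ on rectangular grids.
They deduced the factor $\alpha^2(9/8+o(1))$ for demands in $[\dmin,\dmax]$, where $\alpha=\dmax/\dmin$, and they proved NP-hardness for grids with non-uniform demands and resistances.
More recently, Wallisch, Benigni, Hartmann and Kellerhals~\cite{WBHK} proved APX-hardness on general graphs and gave a randomized $O(\sqrt{|V|})$-approximation for uniform resistances.
To our knowledge, the factors of~\cite{IKKKO} have not been improved.

We also draw on the study of stick breaking, in which a unit stick is cut into more and more pieces, one cut at a time.
De Bruijn and Erd\H{o}s~\cite{BE} found a sequence of cuts that is asymptotically optimal for the longest piece, for the shortest piece, and for their ratio; see~\cite{CS,DHW} for recent developments.
The criterion relevant here is a different one, namely the sum of the squared lengths, accumulated over time.

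\subsection{Our contributions}

The $n\times m$ \emph{grid} has the vertices $(x,y)$ with $0\le x\le m-1$ and $0\le y\le n-1$, and its edges join vertices at distance one.
We call $x$ the column and $y$ the row, and we let $y$ increase upward.
Throughout, $2\le n\le m$ and $N=nm$.

Our first contribution is a new algorithm together with a matching lower bound (Theorem~\ref{thm:main}).
For uniform demand they give the factor $1+O(1/\log N)$ and a polynomial-time approximation scheme (PTAS), on all grids and for all positions of the root.
They also give the optimal loss up to an additive $O(N^2)$.
For non-uniform demand they remove the factor $\alpha^2$, unless the grid is very long.

Our second contribution is the exact asymptotic factor of the \minmin{} algorithm (Theorem~\ref{thm:minmin}).
It is smaller than $9/8$ but larger than $1$.
Table~\ref{tab} summarizes the results.

\begin{table}[ht]
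\centering
\caption{Approximation factors on grids with uniform resistance, for fixed $\alpha$ and $n\to\infty$.}
\label{tab}
\smallskip
\begin{tabular}{lll}
\hline
 & Ito et al.~\cite{IKKKO} (corner root) & This paper\\
\hline
Uniform demand & $9/8+o(1)$ & $1+o(1)$ and a PTAS (any root)\\
Non-uniform demand, $m=o(n\log n)$ & $9\alpha^2/8+o(1)$ & $1+o(1)$ (any root)\\
Non-uniform demand, any $m$ & $9\alpha^2/8+o(1)$ & $(1+\alpha)^2/(4\alpha)+o(1)$ (any root)\\
\minmin, uniform demand & $9/8+o(1)$ & $\frac32\ln2+o(1)$, tight (corner root)\\
\hline
\end{tabular}
\end{table}

Let us describe the main idea for a root at a corner.
The lower bounds of~\cite{GKMN,IKKKO} treat each diagonal of the grid separately and let the flow be perfectly balanced on each of them.
No tree achieves this, because the flow on one diagonal refines the flow on the previous one.
The diagonals behave like the stages of a stick-breaking process.
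With a potential that combines squared loads and entropy, we show that this constraint raises the main term by the factor
\[
  c:=\frac{1}{2\ln^2 2}=1.0406\ldots .
\]
The sequence of de Bruijn and Erd\H{o}s attains this factor.
Our algorithm lays out their sequence near the root, and then divides the rest of the grid so that each branch receives almost exactly its prescribed demand.

\section{Asymptotically Optimal Approximation}

By reflecting the grid, we assume that the root $r=(x_r,y_r)$ satisfies $x_r\le (m-1)/2$ and $y_r\le (n-1)/2$.
Its position enters through
\[
  a:=1+\min\{x_r,y_r\},\qquad b:=\min\{n,\ 1+\max\{x_r,y_r\}\},\qquad
  \Lambda:=\ln n-\tfrac12\ln b-\tfrac14\ln a .
\]
We have $a\le b\le n$ and $\Lambda\ge\frac14\ln n$, and $\Lambda=\ln n$ when $r$ is a corner.
Let $D:=d(V)>0$, let $\dmax$ be the largest demand, and let $\rho:=N\dmax/D\ge1$ be the ratio of the largest demand to the average.

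A second term accounts for transport along the rows, and it matters only on long grids.
For $x>x_r$, let $s_{x,y}$ be the total demand of the vertices $(x',y)$ with $x'\ge x$.
For $x<x_r$, define it in the same way with $x'\le x$.
Put
\[
  S:=\sum_{x\ne x_r}\sum_{y}s_{x,y}^2,\qquad
  \bar S:=\sum_{x\ne x_r}\frac1n\Bigl(\sum_y s_{x,y}\Bigr)^2 .
\]
All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and we make no attempt to optimize them.

\begin{theorem}\label{thm:main}
Given a grid with unit resistances, an arbitrary root and arbitrary demands, one can find in polynomial time a spanning tree $\hat T$ such that
\[
  c\Lambda D^2+\bar S-O(\rho D^2)\ \le\ \OPT\ \le\ L(\hat T)\ \le\ c\Lambda D^2+S+O(\rho D^2).
\]
\end{theorem}

We first derive the approximation guarantees from the theorem.

\begin{corollary}\label{cor:uniform}
Suppose that $d_v=1$ for all $v\neq r$. Then
\[
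  \OPT=c\Lambda N^2+\frac n3\bigl(x_r^3+(m-x_r)^3\bigr)+O(N^2)
  \quad\text{and}\quad
  L(\hat T)\le\Bigl(1+O\Bigl(\frac1{\log N}\Bigr)\Bigr)\OPT .
\]
For every $\varepsilon\in(0,1)$, a $(1+\varepsilon)$-approximate solution can be found in time $N^{O(1)}+2^{2^{O(1/\varepsilon)}}$.
\end{corollary}

\begin{proof}
Here $D=N-1$, $\rho\le2$, and $S=\bar S=n\sum_{j\le x_r}j^2+n\sum_{j<m-x_r}j^2$.
This gives the formula for $\OPT$ and shows that $L(\hat T)\le\OPT+O(N^2)$.
The root has at most four children, so $\OPT\ge D^2/4$.
Combining this with the lower bound of the theorem and with $\bar S=\Omega(nm^3)$, we get
\begin{equation}\label{eq:optlarge}
  \OPT=\Omega\bigl((\ln n+m/n)N^2\bigr)=\Omega(N^2\log N),
\end{equation}
and the factor follows.
If this factor exceeds $1+\varepsilon$, then $N\le 2^{O(1/\varepsilon)}$, and we enumerate all spanning trees.
\end{proof}

\begin{corollary}\label{cor:nonuniform}
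The following hold as $n\to\infty$, for any position of the root.
\begin{itemize}
\item[(a)] If $\rho m/n=o(\log n)$, then $L(\hat T)\le(1+o(1))\OPT$. There is a PTAS for every class of instances on which $\rho m/n$ is bounded.
\item[(b)] If the non-root demands lie in $[\dmax/\alpha,\dmax]$ and $\alpha=o(\log n)$, then $L(\hat T)\le\frac{(1+\alpha)^2}{4\alpha}(1+o(1))\OPT$ for every $m$.
\end{itemize}
\end{corollary}

\begin{proof}
In (b) we have $\rho\le2\alpha$.
So in both cases $\rho=o(\log n)$, and hence $\OPT=\Omega(D^2\log n)$.

For (a), note that $S\le m\dmax\sum_{x,y}s_{x,y}\le m^2\dmax D=(\rho m/n)D^2$.
The PTAS again uses enumeration on the instances of bounded size.

For (b), we use the Kantorovich inequality, whose proof is short.
For fixed $x$, the numbers $s_{x,y}$ lie in some interval $[\sigma,\alpha\sigma]$ with $\sigma>0$.
From $\sum_y(s_{x,y}-\sigma)(\alpha\sigma-s_{x,y})\ge0$ we get
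\[
 (1+\alpha)\sigma\sum_y s_{x,y}\ \ge\ \sum_y s_{x,y}^2+n\alpha\sigma^2\ \ge\ 2\sigma\Bigl(n\alpha\sum_y s_{x,y}^2\Bigr)^{1/2}.
\]
Therefore $S\le\frac{(1+\alpha)^2}{4\alpha}\bar S$, and the theorem gives $L(\hat T)\le\frac{(1+\alpha)^2}{4\alpha}(\OPT+O(\rho D^2))$.
\end{proof}

\subsection{Lower bounds from an entropy potential}

We use the following bound on the binary entropy, due to Tops{\o}e~\cite{To}: if $p,q\ge0$ and $p+q=1$, then $-p\ln p-q\ln q\le(\ln 2)(4pq)^{1/\ln4}$.
Since $4pq\le1$ and $1/\ln 4>1/2$, the right-hand side is at most $2(\ln2)\sqrt{pq}$.
After scaling, this reads
\begin{equation}\label{eq:entropy}
  (u+w)\ln(u+w)-u\ln u-w\ln w\le 2(\ln 2)\sqrt{uw}\qquad(u,w\ge0),
\end{equation}
where $0\ln0=0$.
For $u\ge 0$, define
\[
  f(u):=u^2-2cu\ln(u/c)-c,\qquad F(u):=\max\{f(u),0\}.
\]

\begin{lemma}\label{lem:F}
The function $F$ has the following properties.
\begin{itemize}
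\item[(a)] It is non-decreasing, and $0\le F(u)\le u^2$.
\item[(b)] $F(u)+F(w)\le F(u+w)$ for all $u,w\ge0$.
\item[(c)] For $\xi\ge0$ and $0<t<t'$,
\[
  \frac{F(t'\xi)}{t'}-\frac{F(t\xi)}{t}\le\int_t^{t'}\Bigl(\xi^2-\frac{2c\xi}{\tau}+\frac{c}{\tau^2}\Bigr)d\tau .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $f'(u)=2c\,(u/c-1-\ln(u/c))\ge0$, and $-2cu\ln(u/c)\le2c^2/\mathrm e<c$.

(b) By~\eqref{eq:entropy} and the identity $4c\ln^22=2$,
\[
  f(u+w)-f(u)-f(w)\ge 2uw-4c(\ln2)\sqrt{uw}+c=c\bigl(2(\ln 2)\sqrt{uw}-1\bigr)^2\ge0 .
\]
This proves (b) when $F(u)$ and $F(w)$ are both positive.
Otherwise (b) follows from monotonicity.

(c) The integrand is the derivative of $f(\tau\xi)/\tau$.
So it equals the derivative of $F(\tau\xi)/\tau$ on the interval where $f(\tau\xi)>0$.
On the remaining interval $F(\tau\xi)=0$, and it suffices to check that the integrand is non-negative there.
The inequality $\ln(u/c)\le u/c-1$ gives $u^2-2cu+c\ge-f(u)$, and we apply this with $u=\tau\xi$.
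\end{proof}

Fix any spanning tree $T$.
The \emph{level} of a vertex is its distance from $r$ in $G$.
Let $V_k$ be the set of vertices of level $k$, and let $V_{\ge k}$ be the set of those of level at least $k$.
A path of $T$ may visit a level several times, so we keep track of the last visit.
For $k\ge1$ and $v\in V_k$, let $U_v$ be the set of all $z\in V_{\ge k}$ such that $v$ is the last vertex of level $k$ on the path in $T$ from $r$ to $z$.

The sets $U_v$ with $v\in V_k$ partition $V_{\ge k}$, and $d(U_v)\le\ell(v)$.
Moreover, these partitions are nested: if $v'\in V_{k+1}\cap U_v$, then $U_{v'}\subseteq U_v$.
Indeed, levels change by at most one along an edge, so the path from $v'$ to any $z\in U_{v'}$ stays in $V_{\ge k+1}$.
We put
\[
  \xi_v:=\frac{d(U_v)}D,\qquad Q_k:=\sum_{v\in V_k}\xi_v^2,\qquad M_k:=\sum_{v\in V_k}\xi_v=\frac{d(V_{\ge k})}{D}\le1 .
\]

\begin{lemma}\label{lem:range}
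Let $1\le k_1\le k_2$, $q\ge1$ and $\sigma\ge0$, and suppose that $|V_k|\le q(k+\sigma)$ for $k_1\le k<k_2$. Then
\[
  \sum_{k=k_1}^{k_2-1}Q_k\ \ge\ \frac cq\ln\frac{k_2+\sigma}{k_1+\sigma}-c-2c\sum_{k=k_1}^{k_2-1}\frac{1-M_k}{k}.
\]
\end{lemma}

\begin{proof}
Let $t_k:=q(k+\sigma)$ and $\lambda_k:=\ln(t_{k+1}/t_k)$, so that $\lambda_k\le1/(k+\sigma)$.
Define the potential
\[
  \Psi_k:=\frac1{t_k}\sum_{v\in V_k}F(t_k\xi_v).
\]
Lemma~\ref{lem:F}(a) gives $0\le\Psi_k\le t_kQ_k$.
Since the partitions are nested, parts (a) and (b) give $\Psi_{k+1}\le\sum_{v\in V_k}F(t_{k+1}\xi_v)/t_{k+1}$.
Part (c) and the bound $|V_k|\le t_k$ now show that, for $k_1\le k<k_2$,
\begin{equation}\label{eq:step}
  \Psi_{k+1}-\Psi_k\le\int_{t_k}^{t_{k+1}}\Bigl(Q_k-\frac{2cM_k}\tau+\frac{c|V_k|}{\tau^2}\Bigr)d\tau
  \le qQ_k-c(2M_k-1)\lambda_k .
\end{equation}
Let $k^*$ be the first index in $[k_1,k_2)$ with $t_kQ_k\le c$, or $k^*=k_2$ if there is none.
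For $k_1\le k<k^*$ we have $qQ_k>c/(k+\sigma)\ge c(2M_k-1)\lambda_k$.
If $k^*<k_2$, we sum~\eqref{eq:step} over $k^*\le k<k_2$ and use $\Psi_{k^*}\le c$ and $\Psi_{k_2}\ge0$.
In either case,
\[
  q\sum_{k=k_1}^{k_2-1}Q_k\ \ge\ c\sum_{k=k_1}^{k_2-1}(2M_k-1)\lambda_k-c .
\]
The lemma follows because $(2M_k-1)\lambda_k\ge\lambda_k-2(1-M_k)/k$.
\end{proof}

We can now prove the first inequality of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:lower}
Every spanning tree $T$ satisfies $L(T)\ge c\Lambda D^2+\bar S-O(\rho D^2)$.
\end{lemma}

\begin{proof}
We always have $|V_k|\le4k$.
Each row and each column contains at most two vertices of $V_k$, so $|V_k|\le2(k+a)$.
If $b<n$, then also $|V_k|\le k+4b$.
This is because at most $k+1$ vertices of $V_k$ satisfy $x\ge x_r$ and $y\ge y_r$, and the others lie in at most $b-1$ rows and $b-1$ columns.
Furthermore, at most $2k^2$ vertices have level less than $k$.
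Hence $1-M_k\le2k^2\rho/N$, and $\sum_{k<n}(1-M_k)/k\le\rho$.

We apply Lemma~\ref{lem:range} with $(k_1,k_2,q,\sigma)$ equal to $(1,a,4,0)$, $(a,b,2,a)$ and $(b,n,1,4b)$.
This yields
\[
  \sum_{k=1}^{n-1}Q_k\ge\frac c4\ln a+\frac c2\ln\frac ba+c\ln\frac nb-O(\rho)=c\Lambda-O(\rho).
\]
Thus the vertices of level less than $n$ contribute at least $c\Lambda D^2-O(\rho D^2)$ to $L(T)$.

Now consider a column $x$ with $|x-x_r|\ge n$; all its vertices have level at least $n$.
Every vertex in or beyond this column has an ancestor in it.
So its $n$ loads add up to at least $\sum_y s_{x,y}$, and their squares add up to at least $(\sum_ys_{x,y})^2/n$.
The other columns, of which there are fewer than $2n$, contribute at most $2D^2$ to $\bar S$.
Therefore the vertices of level at least $n$ contribute at least $\bar S-2D^2$ to $L(T)$.
\end{proof}

\subsection{A tree near the root}

The construction of de Bruijn and Erd\H{o}s~\cite{BE} can be described as follows.
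Give each positive integer $j$ the weight $\omega_j:=\log_2(1+1/j)$, and note that $\omega_1=1$ and $\omega_j=\omega_{2j}+\omega_{2j+1}$.
At \emph{stage} $t$, a \emph{stick} consists of pieces numbered $t,t+1,\dots,2t-1$.
It advances to stage $t+1$ by splitting piece $t$ into pieces $2t$ and $2t+1$.
The weights at stage $t$ add up to $1$ and lie in $[\frac1{2t},\frac2t]$.
Since $\omega_j\ln 2=\int_j^{j+1}d\tau/\tau$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:BE}
  \sum_{j=t}^{2t-1}\omega_j^2\le\frac1{\ln^22}\int_t^{2t}\frac{d\tau}{\tau^2}=\frac ct .
\end{equation}

Let $\Delta_t:=\{(x,y)\in\mathbb Z_{\ge0}^2\mid x+y\le t-1\}$.
We call it the \emph{triangle} of size $t$ with \emph{apex} $(0,0)$, and we call its $t$ vertices with $x+y=t-1$ its \emph{front}.
The same terms apply to translated and reflected copies.

Suppose that each front vertex holds a piece.
A \emph{growth step} splits any one chosen piece, say the one in row $y^*$.
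The front vertices with $y\le y^*$ take their right neighbors as children, and those with $y\ge y^*$ take their upper neighbors as children.
Then each front vertex of $\Delta_{t+1}$ has exactly one parent.
The chosen vertex has two children, which receive the two parts of its piece, and every other piece passes to the only child of its holder.
This is the merging step of~\cite{GKMN}, read in reverse.

\begin{lemma}\label{lem:core}
Let $C$ be an integer with $1\le C\le n$, and let $K=4C$.
In polynomial time one can find a translate $(x_0,y_0)+\Delta_K$ that contains $r$ and has $x_0,y_0\ge0$, and a spanning tree $H$ of this translate rooted at $r$, with the following properties.
\begin{itemize}
\item[(a)] The leaves of $H$ are the $K$ front vertices, and every path from $r$ has at most $3K$ vertices.
\item[(b)] The leaves carry weights in $[\frac1{2K},\frac2K]$ that add up to $1$. If $p(e)$ denotes the total weight of the leaves below the edge $e$, then
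\[
  \sum_{e\in E(H)}p(e)^2\le c\Lambda+O\bigl(1+\ln(n/C)\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $b=1$, then $r=(0,0)$.
We place a stick at stage $1$ on $r$ and advance it to stage $K$ by growth steps.
By~\eqref{eq:BE}, the sum in (b) is at most $\sum_{t=2}^Kc/t\le c\ln n+O(1)$.

Now let $b\ge2$.
We assume $y_r\le x_r$; in the other case we exchange the two coordinates in what follows.
Put $B:=\min\{\lfloor b/2\rfloor,C\}$ and $A:=\min\{a,B\}$.
Then $x_r\ge2B-1$ and $y_r\ge A-1$.
So we can choose $x_0,y_0\ge0$ such that $r=(2B-1,A-1)$ in coordinates relative to $(x_0,y_0)$, and we use these coordinates below.
We use four sticks, with all weights divided by $4$, and proceed in three phases.

\emph{Phase 1.}
Join the four vertices of $\{2B-1,2B\}\times\{A-1,A\}$ by three edges, and place one stick on each vertex.
From each of the four, grow a triangle into the quadrant that faces away from the other three, until it has size $A$.
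All sticks are now at stage $A$.

\emph{Phase 2.}
The fronts of the two triangles on the right consist of the vertices $(2B+A-1-j,\,A+j)$ and $(2B+A-1-j,\,A-1-j)$ for $0\le j<A$.
Extend each vertex of the second kind by a horizontal path to $(2B+A+j,\,A-1-j)$, and pass its piece along the path.
The right half of the tree now spans exactly the triangle of size $2A$ with apex $(2B,0)$, and its front holds the pieces of two sticks.
Treat the left half symmetrically.
Then grow both triangles to size $2B$, advancing the two sticks of each triangle alternately.
All sticks are now at stage $B$.

\emph{Phase 3.}
The two fronts consist of the vertices $(j,j)$ and $(4B-1-j,\,j)$ for $0\le j<2B$.
Extend each $(j,j)$ by a vertical path to $(j,\,4B-1-j)$, and pass its piece along the path.
The tree now spans exactly $\Delta_{4B}$, and all pieces are on its front.
Grow it to size $4C$, advancing the four sticks cyclically.
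All sticks end at stage $C$, so the leaf weights lie in $[\frac1{8C},\frac1{2C}]$.

A path from $r$ has at most $2+(A-1)+2A+2(B-A)+4B+4(C-B)\le2K$ edges, which proves (a).

It remains to bound the sum in (b).
The first three edges contribute at most $3$.
For any other edge $e$, the value $p(e)$ is the weight of the piece passed along $e$.
The extensions in Phase~2 have at most $4A^2$ edges, each with $p(e)\le1/(2A)$.
Those in Phase~3 have at most $8B^2$ edges, each with $p(e)\le1/(2B)$.
So the extensions contribute at most $3$.

Group the remaining edges into rounds, each consisting of one growth step in every current triangle.
If all sticks are at stage $t$ or later, then by~\eqref{eq:BE} a round contributes at most $4\cdot\frac1{16}\cdot\frac ct=\frac c{4t}$.
Advancing all sticks by one stage takes one, two and four rounds in the three phases, respectively.
Hence
\[
  \sum_e p(e)^2\le 6+\sum_{t=1}^{A-1}\frac c{4t}+\sum_{t=A}^{B-1}\frac c{2t}+\sum_{t=B}^{C-1}\frac ct
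  =c\bigl(\ln C-\tfrac12\ln B-\tfrac14\ln A\bigr)+O(1).
\]
Since $C\le n$, $B\ge bC/(3n)$ and $A\ge aC/(3n)$, property (b) follows.
\end{proof}

\subsection{Upper bounds by extending the tree}

We extend $H$ to the whole grid so that each leaf serves a share of the demand close to its weight.
The basic device is a family of nested combs.

Consider a rectangle with $Y\ge t$ rows and at least $t$ columns, with coordinates measured from one of its corners.
Let $z_i:=(t-i,\,i-1)$, for $1\le i\le t$, be the front vertices of $\Delta_t$.
Given integers $0=\eta_0<\eta_1<\dots<\eta_t=Y$, we define the $i$th \emph{comb} as a tree rooted at $z_i$.
It consists of the vertical path from $z_i$ to $(t-i,\,\eta_i-1)$ and, for each $y$ with $\eta_{i-1}\le y<\eta_i$, the horizontal path from $(t-i,y)$ to the last column.
This is well defined since $\eta_{i-1}\ge i-1$.
For $0\le i\le t$, let
\[
  W_i(\eta):=\{(x,y)\text{ in the rectangle}\mid x\ge t-i,\ y<\eta,\ x+y\ge t-1\}.
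\]
The $i$th comb has the vertex set $W_i(\eta_i)\setminus W_{i-1}(\eta_{i-1})$.
Consequently, the first $i$ combs partition $W_i(\eta_i)$, and all $t$ combs together partition the rectangle minus $\Delta_{t-1}$.

We will use combs to adjust the demands inside a square around $H$.
Before that, we route the rest of the grid to one side of this square.
Let $(x_0,y_0)$ be as in Lemma~\ref{lem:core}, let $h:=\lfloor n/8\rfloor$, and assume that $n\ge100$ and $K\le h$.
Let $R$ be the square of vertices with $x_0\le x<x_0+2h$ and $y_0\le y<y_0+2h$.
Since $x_0\le x_r<m/2$ and $y_0\le y_r<n/2$, the grid has at least $h$ columns to the right of $R$ and at least $h$ rows above it.
We call a vertex $(x,y)$ \emph{far} if $x<x_0-h$ or $x\ge x_0+3h$, and \emph{near} otherwise.

\begin{lemma}\label{lem:outer}
In polynomial time one can find a spanning forest of $G-R$ with $2h$ trees, rooted at the $2h$ vertices immediately to the right of $R$, such that
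\begin{itemize}
\item[(a)] every tree has at most $506m$ vertices;
\item[(b)] the path from any vertex to the root of its tree contains $O(n)$ near vertices;
\item[(c)] every far vertex $(x,y)$ has load $s_{x,y}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first cover the vertices outside $R$ with $x\ge x_0$ and $y\ge y_0+h$.
In this step we use coordinates relative to $(x_0+2h,\,y_0+h)$.
The rows in question are then $0,\dots,Y-1$ for some $Y$ with $h\le Y\le n$, and the first $h$ of them meet $R$.
For $0\le i<h$, put
\[
  g_i:=\min\bigl\{Y-1,\ i+20\min\{i,\,h-1-i\}\bigr\}.
\]
This sequence is concave, with $g_i\ge i$, $g_0=0$, $g_{h-1}=h-1$ and $|g_{i+1}-g_i|\le21$.
Its maximum is $Y-1$, because $21\lfloor(h-1)/2\rfloor\ge8h+7\ge n$ for $h\ge12$.

\emph{Trunk} $i$ is the path that runs to the right from $(0,i)$ to $(h-1-i,\,i)$ and then upward to $(h-1-i,\,g_i)$.
The trunks are disjoint, and their union is $\{(h-1-i,\,y)\mid 0\le i<h,\ 0\le y\le g_i\}$.
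By concavity, this union meets each of the $Y$ rows in a non-empty interval.
To the right end of each interval we attach the horizontal path that leads to the last column of $G$.
In the rows $y\ge h$, we also attach to the left end the horizontal path that leads to the first column of $R$.

A right end in column $h-1-i$ satisfies either $i=y=0$ or $g_{i-1}<y\le g_i$.
A left end in that column with $y\ge h$ satisfies $g_{i+1}<y\le g_i$.
In each case $y\ge i$, so the end lies on trunk $i$.
Thus every trunk receives at most $42$ horizontal paths.

We cover the vertices outside $R$ with $x\ge x_0$ and $y<y_0+h$ by the same construction, turned upside down.

It remains to cover the columns $x<x_0$, if there are any.
They form a rectangle with $n$ rows.
We take its combs with respect to the upper right corner, with $t:=\min\{x_0,h\}$ and $\eta_i:=\lfloor in/t\rfloor$.
We join each $z_i$ horizontally to the vertex $(x_0,\,n-i)$ of $G$; these connecting paths cover $\Delta_{t-1}$.
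The vertex $(x_0,\,n-i)$ lies above $R$, so it is the end of one of the horizontal paths attached earlier.
Each such path gains at most one comb, and hence at most $t+n+\lceil n/t\rceil x_0\le11m$ vertices.

Every tree therefore has at most $2m+42(m+11m)=506m$ vertices.
Every path to a root consists of a bounded number of straight segments, which gives (b).
Finally, column $x_r$ meets $R$, and all vertical edges of the forest join near vertices.
So the descendants of a far vertex $(x,y)$ are exactly the vertices counted in $s_{x,y}$, which gives (c).
\end{proof}

The next lemma supplies the last inequality of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:upper}
A spanning tree $\hat T$ with $L(\hat T)\le c\Lambda D^2+S+O(\rho D^2)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Put $\mu:=600m\dmax=600\rho D/n$ and $C:=\lfloor D/(40\mu)\rfloor=\lfloor n/(24000\rho)\rfloor$.
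If $C=0$, then $n=O(\rho)$.
In this case we take the tree formed by column $x_r$ and all the rows, whose loss is at most $S+nD^2=S+O(\rho D^2)$.

So let $C\ge1$ and $K=4C$.
Then $n\ge100$, $K\le h$, $K\mu\le D/10$ and $n/C=O(\rho)$.
We take the tree $H$ from Lemma~\ref{lem:core} and the forest from Lemma~\ref{lem:outer}, and we attach each tree of the forest to the adjacent vertex of $R$.
We complete $\hat T$ by $K$ combs in $R$, in coordinates relative to $(x_0,y_0)$.
Their roots $z_1,\dots,z_K$ are the leaves of $H$, whose weights we denote by $p_1,\dots,p_K$.
Every choice of $0=\eta_0<\dots<\eta_K=2h$ gives a spanning tree of $G$.

\emph{Choice of the combs.}
Assign each non-leaf vertex of $H$ to one of the leaves below it.
Each leaf is assigned at most $3K$ vertices, since they are all its ancestors.
For $0\le i\le K$ and $0\le\eta\le2h$, let $\Gamma_i(\eta)$ be the total demand of $W_i(\eta)$, of the trees of the forest attached to $W_i(\eta)$, and of the vertices assigned to $z_1,\dots,z_i$.
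Then $\Gamma_0(0)=0$, $\Gamma_K(2h)=D$, and
\begin{equation}\label{eq:increments}
  0\le\Gamma_i(\eta+1)-\Gamma_i(\eta)\le\mu,\qquad 0\le\Gamma_i(\eta)-\Gamma_{i-1}(\eta)\le\mu .
\end{equation}
Indeed, the first difference counts at most $2h+506m$ vertices, and the second counts at most $2h+3K$.

Let $P_0:=0$ and $P_K:=D$.
For $0<i<K$, compute a number $P_i$ within $\mu$ of $D(p_1+\dots+p_i)$.
As $\mu\ge D/n$, it suffices to know $O(\log n)$ bits of each weight.
Since $Dp_i\ge D/(2K)\ge5\mu$, we have $P_i-P_{i-1}\ge3\mu$ for all $i$.

For $0<i<K$, let $\eta_i$ be the least $\eta$ with $\Gamma_i(\eta)\ge P_i$.
It exists and is less than $2h$, because~\eqref{eq:increments} gives $\Gamma_i(2h-1)\ge D-(K-i+1)\mu\ge P_i$.
We show by induction that $\eta_i>\eta_{i-1}$ and $\Gamma_i(\eta_i)\le P_i+\mu$.
The bound $\Gamma_{i-1}(\eta_{i-1})\le P_{i-1}+\mu$, which is trivial for $i=1$, implies $\Gamma_i(\eta_{i-1})\le P_{i-1}+2\mu<P_i$.
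Hence $\eta_i>\eta_{i-1}$, and the minimality of $\eta_i$ together with~\eqref{eq:increments} gives $\Gamma_i(\eta_i)\le P_i+\mu$.
So the choice is valid, and
\begin{equation}\label{eq:prefix}
  \bigl|\Gamma_i(\eta_i)-D(p_1+\dots+p_i)\bigr|\le2\mu\qquad(0\le i\le K).
\end{equation}
Let $\delta_i:=\Gamma_i(\eta_i)-\Gamma_{i-1}(\eta_{i-1})$.
This is the load of $z_i$ in $\hat T$ plus the demand assigned to $z_i$.

\emph{Loss inside $H$.}
Let $e$ be an edge of $H$, and let $I$ be the set of indices of the leaves below $e$.
Every non-leaf vertex of $H$ below $e$ is assigned to one of these leaves, so $d(\mathrm{Des}_{\hat T}(e))\le\sum_{i\in I}\delta_i$.
The tree $H$ is drawn without crossings in a triangle, and $z_1,\dots,z_K$ lie in this order on one side of it.
Hence no four leaves alternate between the two components of $H-e$, and $I$ is a union of at most two intervals.
By~\eqref{eq:prefix}, $d(\mathrm{Des}_{\hat T}(e))\le Dp(e)+8\mu$.
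The tree $H$ has at most $K^2$ edges, and $\sum_ep(e)\le3K$ by Lemma~\ref{lem:core}(a).
So the edges of $H$ contribute at most
\[
  D^2\sum_e p(e)^2+48K\mu D+64K^2\mu^2\ \le\ c\Lambda D^2+O\bigl((1+\ln\rho)D^2\bigr).
\]

\emph{Loss outside $H$.}
The far vertices contribute at most $S$ by Lemma~\ref{lem:outer}(c).
Every near vertex outside $H$ has load at most $\max_i\delta_i\le 2D/K+4\mu=O(\rho D/n)$.
By Lemma~\ref{lem:outer}(b) and the shape of the combs, every vertex has $O(n)$ near ancestors outside $H$.
So the loads of the near vertices outside $H$ add up to $O(nD)$, and their squares add up to $O(\rho D^2)$.
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} prove Theorem~\ref{thm:main}.

\section{Tight Analysis of the \minmin{} Algorithm}

Now that the optimal value is known asymptotically, we can determine how far \minmin{} is from it.

\begin{theorem}\label{thm:minmin}
On grids with unit demands, unit resistances and the root at a corner, the tree $\tilde T$ found by the \minmin{} algorithm satisfies
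\[
  L(\tilde T)\le\Bigl(\frac32\ln2+O\Bigl(\frac1{\log N}\Bigr)\Bigr)\OPT .
\]
For $n=2^p$ and $m=n\lceil\sqrt p\,\rceil$, the ratio $L(\tilde T)/\OPT$ tends to $\frac32\ln2$ as $p\to\infty$.
\end{theorem}

For $2\le t\le n$, let $X_t$ be the list of the loads in $\tilde T$ of the $t$ vertices of $V_{t-1}$, and let $\|X_t\|^2$ be the sum of their squares.
Call a list \emph{balanced} if its largest entry is at most twice its smallest.
We use the following facts from~\cite[Section~3.2]{IKKKO}; the third is Lemma~3 there.
\begin{itemize}
\item[(a)] The subtrees rooted in $V_{n-1}$ are paths, and $X_n=(m-n+1,\dots,m)$.
\item[(b)] The list $X_{t-1}$ arises from $X_t$ by replacing the two smallest entries with their sum and then adding $1$ to every entry.
\item[(c)] If some entry of $X_t$ exceeds $2n$, then $X_t,X_{t-1},\dots,X_2$ are balanced.
\end{itemize}
By (a), the vertices of level at least $n$ contribute at most $nm^3/3$ to the loss. Hence
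\begin{equation}\label{eq:mm}
  \sum_{t=2}^n\|X_t\|^2\le L(\tilde T)\le\sum_{t=2}^n\|X_t\|^2+\frac{nm^3}3 .
\end{equation}

Ito et al.\ bound each $\|X_t\|^2$ by maximizing a convex function over a polytope.
We apply their idea to all the lists $X_{2s},\dots,X_{s+1}$ at once.
For $u\in\mathbb R^{2s}$, define
\[
  \Phi(u):=\sum_{i=0}^{s-1}\Bigl(\sum_{l\le i}(u_{2l-1}+u_{2l})^2+\sum_{j>2i}u_j^2\Bigr)
  =s\sum_{j=1}^{2s}u_j^2+2\sum_{l=1}^s(s-l)u_{2l-1}u_{2l}.
\]

\begin{lemma}\label{lem:block}
If $u_1\le u_2\le\dots\le u_{2s}\le2u_1$, then $\Phi(u)\le\bigl(\frac34+O(\frac1s)\bigr)\bigl(\sum_ju_j\bigr)^2$.
\end{lemma}

\begin{proof}
The constraints imply $u\ge0$, and by homogeneity we may assume that $\sum_ju_j=1$.
The feasible vectors then form a polytope defined by $2s$ inequalities in an affine space of dimension $2s-1$.
The function $\Phi$ is convex, so it attains its maximum at an extreme point, where at most one of the inequalities is strict.
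Such a point is proportional to a vector that consists of $k$ ones followed by $2s-k$ twos.
The entries of this vector add up to $4s-k\ge2s$, and its value under $\Phi$ is
\[
  s(8s-3k)+s^2+3\Bigl(s-\frac k2\Bigr)^2+O(s)=\frac34(4s-k)^2+O(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minmin}]
Suppose that $X_{2s}=(u_1,\dots,u_{2s})$ is sorted and balanced.
The sum of any two entries is at least $u_{2s}$.
So the next steps merge $u_1$ with $u_2$, then $u_3$ with $u_4$, and so on; ties do not affect the resulting values.
After $i\le s$ steps, the entries are $u_{2l-1}+u_{2l}+i+l-1$ for $l\le i$, and $u_j+i$ for $j>2i$.
Writing $\mathbf 1$ for the all-ones vector, we obtain
\begin{equation}\label{eq:block}
  \Phi(u)\le\sum_{t=s+1}^{2s}\|X_t\|^2\le\Phi(u+s\mathbf 1).
\end{equation}

We first prove the upper bound.
The lists with no entry above $2n$ contribute at most $4n^4\le4N^2$ to~\eqref{eq:mm}.
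By (b) and (c), the other lists are $X_{t_0},\dots,X_2$ for some $t_0$, and they are all balanced.
We go through them starting from $t=t_0$.
If $t$ is odd, we use $\|X_t\|^2\le2N^2/t$ and continue with $t-1$.
If $t=2s$, then $u+s\mathbf 1$ is balanced, so~\eqref{eq:block} and Lemma~\ref{lem:block} show that the block $X_{2s},\dots,X_{s+1}$ contributes at most
\[
  \Bigl(\frac34+O\Bigl(\frac1s\Bigr)\Bigr)(N+2s^2)^2=\frac34N^2+O\Bigl(\frac{N^2}s+Ns^2\Bigr).
\]
We then continue with $t=s$.
The value of $s$ at least halves from one block to the next.
So there are at most $\log_2n$ blocks, and the error terms and the odd lists add up to $O(N^2)$.
Therefore
\[
  L(\tilde T)\le\frac{3}{4\ln 2}N^2\ln n+\frac{nm^3}3+O(N^2).
\]
Corollary~\ref{cor:uniform} gives $\OPT=cN^2\ln n+nm^3/3+O(N^2)$, and $3/(4c\ln2)=\frac32\ln2>1$.
Together with~\eqref{eq:optlarge}, this proves the upper bound.

Now let $n=2^p$ and $m=n\lceil\sqrt p\,\rceil$ with $p\ge2$.
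Then $X_n$ is balanced.
If $X_{2s}$ is balanced with smallest entry $u_1$ and $s\ge2$, then the entries of $X_s$ lie between $2u_1+s$ and $4u_1+2s$.
So $X_s$ is balanced too, and the smallest entry has at least doubled.
Thus, for $s=n/2,n/4,\dots,1$, the list $X_{2s}$ is balanced and its entries are at least $n(m-n)/(2s)$.
The polynomial $\Phi$ has non-negative coefficients and $\Phi(\mathbf 1)=3s^2-s$.
Hence~\eqref{eq:mm} and~\eqref{eq:block} give
\[
  L(\tilde T)\ge\sum_{s=1,2,4,\dots,n/2}\Bigl(\frac34-\frac1{4s}\Bigr)n^2(m-n)^2=\Bigl(\frac34-o(1)\Bigr)pN^2 .
\]
On the other hand, $nm^3=O(\sqrt p\,N^2)$, so $\OPT=(c\ln2+o(1))pN^2$.
The ratio therefore tends to $\frac32\ln2$.
\end{proof}

\section{Concluding Remarks}

Our results determine the optimal loss for uniform demand only up to an additive $O(N^2)$.
Whether an exactly optimal tree can be found in polynomial time, a question left open in~\cite{IKKKO}, remains open.
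For non-uniform demand, we do not know whether the condition on $m/n$ in Corollary~\ref{cor:nonuniform}(a) can be dropped, or whether a constant factor is achievable with no condition on the demands.

\end{document}
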